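# Column Number Bounds for Minors and the Polynomial Hirsch Conjecture for Generalized Flows with Side Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $A\in\mathbb R^{m\times n}$ differ by a matrix of rank at most $k$ from a matrix with at most two nonzero entries per column. We show that every polyhedron $\{x: Ax=b,\ 0\le x\le u\}$ has combinatorial diameter at most $4^k n^{O(1)}$, with an absolute exponent and no dependence on the entries of $A$, $b$ or $u$. This proves the polynomial Hirsch conjecture for generalized flow polyhedra with $O(\log n)$ arbitrary side constraints and side variables. The circuit imbalance of these systems is unbounded.

The result follows from a general theorem. If the minors of a system satisfy a column number bound that is linear in the rank, then any two vertices of a rank $k$ perturbation are joined by a polynomial chain of faces of dimension at most $2k+1$. In particular, the conjecture holds for bounded rank perturbations of real matrices that exclude a fixed line and a fixed clique as minors.

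The proof builds on an overlap argument of Kalai, which needs every face to have linearly many facets. Perturbations destroy this property. We recover it by cutting the polyhedron along a single parameter at every level of the recursion.

## 1 Introduction

The *diameter* of a pointed polyhedron is the diameter of its graph of vertices and edges. The polynomial Hirsch conjecture asserts that it is bounded by a polynomial in the number of inequalities. This is a necessary condition for a strongly polynomial simplex method. Hirsch's original linear bound was refuted by Santos [17], and the known general upper bounds, starting with Kalai and Kleitman [13], are quasi-polynomial.

Polynomial bounds are known for well-conditioned matrices. Dyer and Frieze [7] treated totally unimodular matrices, and Bonifas et al. [1] treated bounded subdeterminants. The work of Dadush and Hähnle [4] gives a bound polynomial in the size and the *circuit imbalance* $\kappa$, the largest ratio between two nonzero entries of a minimal linear dependence; see [9].

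#### From condition measures to excluded minors

Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer [3] showed that a real matrix of rank $d$ has $O(d^4\kappa)$ non-collinear columns. Their proof uses $\kappa$ only to exclude a long line $U_{2,l}$ as a minor. Kroeker and Lund [14] then obtained the sharp bound $d+(l-3)\binom d2$ for this excluded minor. It is natural to ask whether column number bounds for minors can also replace $\kappa$ in its applications to linear programming.

A basic test case is a system $Ax=b$, $x\ge0$ with at most two nonzeros per column. Such systems describe *generalized flows*, in which each arc multiplies its flow by a gain. Already a $2\times4$ matrix can have arbitrarily large $\kappa$ under every rescaling of its columns, so the bounds above do not apply.

For ordinary network flows the Hirsch bound holds [2]. For general gains, Dadush, Koh, Natura, Olver and Végh [6] gave a strongly polynomial interior point algorithm. Strongly polynomial bounds are also known for the *circuit* diameter [5, 16]. Neither approach produces paths along edges.

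### 1.1 Our contributions

Our main result bounds the diameter of generalized flow polyhedra, even after an arbitrary low rank change of the matrix.

**Theorem 1.1.** *Let $A,F\in\mathbb R^{m\times n}$, where $F$ has at most two nonzeros per column and $\operatorname{rank}(A-F)\le k$. For all $b\in\mathbb R^m$ and $u\in(\mathbb R_{\ge0}\cup\{\infty\})^n$, the polyhedron*
$$\{x: Ax=b,\ 0\le x\le u\}$$
*has diameter at most $4^k(2n)^{288}$. Its diameter is also at most $(2n)^{O(\log(k+2))}$.*

Adding $k_1$ arbitrary rows and $k_2$ arbitrary columns is a perturbation of rank at most $k_1+k_2$. Inequality rows are covered by adding slack variables.

Allowing three nonzeros per column would amount to the full conjecture. Indeed, give each variable one copy for each row in which it occurs, and link consecutive copies by equations. This puts any system into that form without changing the polyhedron up to affine isomorphism.

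The only property of $F$ that we use is a column number bound. For a subspace $U\subseteq\mathbb R^n$ and $Z\subseteq[n]$, write $U_Z=\{x\in U: x_i=0\text{ for } i\in Z\}$.

**Definition 1.2.** A subspace $U$ has *column density at most $r$* if, for every $Z\subseteq[n]$, the coordinates give at most $r\dim U_Z$ pairwise non-proportional nonzero functionals on $U_Z$. The *distance* between two subspaces is
$$\operatorname{dist}(W,U)=\max\{\dim W,\dim U\}-\dim(W\cap U).$$

If $U$ is the row space of a matrix, the first condition says that every rank $j$ minor of that matrix has at most $rj$ non-collinear nonzero columns.

**Lemma 1.3.** *If $F$ has at most two nonzeros per column, then $\ker F$ has column density at most $3$.*

Our main technical result reduces the diameter to that of low dimensional faces.

**Theorem 1.4.** *Let $P=(x^0+W)\cap\mathbb R^n_{\ge0}$. Suppose that $\operatorname{dist}(W,U)\le k$ for a subspace $U$ of column density at most $r$, where $r\ge1$ is an integer. Put $\gamma=16r\ln(128r)$. For any two vertices $v,w$ of $P$ there are faces $G_1,\dots,G_s$ of dimension at most $2k+1$, with $s\le n^{\gamma+1}$, such that*
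$$v\in G_1,\qquad w\in G_s,\qquad G_i\cap G_{i+1}\ne\emptyset\quad(1\le i<s).$$
*In particular, $P$ has diameter at most $4^kn^{\gamma+2}$.*

The closest earlier result is due to Kalai [12]. He proved a polynomial bound, also for monotone paths, on polyhedra in which each $j$-dimensional face has $O(j)$ facets. The counting argument in Lemmas 4.3 and 4.4 is his. For $k=0$, Theorem 1.1 follows by combining his theorem with Lemma 1.3, although we have not seen this consequence stated.

Kalai's hypothesis fails under perturbation. An identity matrix with two extra columns already describes an arbitrary polygon. We therefore restrict the extra degrees of freedom to one segment, with parameter $\tau$. For fixed $\tau$, only linearly many inequalities matter, and they change at finitely many breakpoints.

Cutting at all breakpoints in every recursive call would give only a quasi-polynomial bound. Instead we allow linearly many breakpoints to remain, as in the prune and search method of Megiddo [15]. After the first step, four subintervals per call then suffice. This is why the exponent does not depend on $k$.

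### 1.2 Further applications

The first application trades the condition measure for two excluded minors. Here $M(K_t)$ is the cycle matroid of the complete graph.

**Corollary 1.5.** *For all $l,t$ there is a constant $C$ with the following property. Let $A,A'\in\mathbb R^{d\times n}$ satisfy $\operatorname{rank}A=d$ and $\operatorname{rank}(A-A')\le k$. If the matroid of $A'$ has no $U_{2,l}$ or $M(K_t)$ minor, then every polyhedron $\{y:A^{\mathsf T}y\le b\}$ has diameter at most $4^kn^C$.*

Thus a minor closed class of real matroids that omits some line either contains all graphic matroids or satisfies the polynomial Hirsch conjecture in all its representations.

The second application covers block structured programs. Examples are two-stage stochastic generalized flows with $k$ first-stage variables, and multicommodity generalized flows with $k$ joint capacities.

**Corollary 1.6.** *Let $r\ge3$ be an integer. Suppose that $A$ differs by rank at most $k$ from a block diagonal matrix in which each block has either at most $r$ columns or at most two nonzeros per column. Then $\{x:Ax=b,\ x\ge0\}$ has diameter at most $4^kn^{O(r\log r)}$.*

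When there are only side constraints, the paths can be chosen monotone.

**Theorem 1.7.** *Let $A$ be obtained by appending $k$ arbitrary rows to a matrix with at most two nonzeros per column. Let $P=\{x:Ax=b,\ 0\le x\le u\}$, and let $c^{\mathsf T}x$ be bounded above on $P$. From every vertex there is a path to an optimal vertex, of length at most $33^{k+1}n^{93}$, along which $c^{\mathsf T}x$ never decreases.*

### 1.3 Open questions

We do not prove that excluding a line alone gives polynomial diameter. Cliques have quadratic column number, and our argument needs a linear bound. Removing $M(K_t)$ from Corollary 1.5 would give a purely matroidal extension of the theorem of Dyer and Frieze.

Our paths are shown to exist, but we give no efficient pivot rule that finds them. The exponents are large and have not been optimized. We also do not know whether Theorem 1.7 extends to side variables.

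## 2 Preliminaries

All polyhedra below are pointed. Hence every nonempty face contains a vertex, and the graph is connected. We make no nondegeneracy assumption.

We use two published diameter bounds. The first is a Larman type bound, in the form given by Eisenbrand, Hähnle, Razborov and Rothvoss [8]. The second is from [13].

**Theorem 2.1.** *A pointed polyhedron of dimension $d\ge1$ with at most $n$ facets has diameter at most $\min\{2^{d-1}n,\ n^{\log_2d+2}\}$.*

We also use the linear case of the Growth Rate Theorem [10], due to Geelen and Whittle [11].

**Theorem 2.2.** *For all $l,t$ there is an integer $r$ such that every simple matroid of rank $j$ with no $U_{2,l}$ or $M(K_t)$ minor has at most $rj$ elements.*

**Lemma 2.3.**

1. *If $\operatorname{rank}(A-A')\le k$, then the kernels of $A$ and $A'$ are at distance at most $k$, and so are their row spaces.*
2. *If $V\subseteq U$ has codimension at most $k$, then $V_Z$ has codimension at most $k$ in $U_Z$.*
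3. *If in addition $U$ has column density at most $r$, then the nonzero coordinate functionals on $V_Z$ fall into at most $2r(\dim V_Z+k)$ classes under multiplication by positive scalars.*

*Proof.* Put $E=A-A'$. The space $\ker A\cap\ker E$ lies in both kernels and has codimension at most $k$ in $\ker A$. The space $A^{\mathsf T}(\ker E^{\mathsf T})$ lies in both row spaces and has codimension at most $k$ in that of $A$. Exchanging $A$ and $A'$ proves (1).

For (2), note that $U_Z/V_Z$ embeds in $U/V$.

For (3), restriction from $U_Z$ to $V_Z$ preserves proportionality. So there are at most $r\dim U_Z\le r(\dim V_Z+k)$ proportionality classes, and each splits into at most two classes by sign. ∎

Upper bounds on variables are handled by appending a coordinate $u_i-x_i$ for each finite $u_i$. On direction spaces, this appends the negatives of existing coordinates. It changes neither column density nor distance.

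## 3 From two nonzeros per column to a linear column number

*Proof of Lemma 1.3.* Let $U=\ker F$ and fix $Z$. Delete from $F$ every column whose coordinate vanishes identically on $U_Z$. The kernel of the remaining matrix is identified with $U_Z$, and no coordinate vanishes identically on it. In particular, no row has exactly one nonzero entry.

Suppose a row has exactly two nonzero entries, so that it reads $x_f=\alpha x_e$ with $\alpha\ne0$. Add $\alpha$ times column $f$ to column $e$, then delete this row and column $f$. Each of the two columns had at most one nonzero outside the deleted row, so the new column has at most two.

Forgetting $x_f$ identifies the old kernel with the new one. The proportionality classes of coordinate functionals are unchanged, and still no coordinate vanishes identically.

Repeat this operation as long as possible, and discard zero rows. We end with an $m'\times n'$ matrix with at least three nonzeros per row and at most two per column. Thus $3m'\le2n'$, and
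$$\dim U_Z\ge n'-m'\ge n'/3.$$
The number of proportionality classes is at most $n'\le3\dim U_Z$. ∎

## 4 Chains of low dimensional faces

In this section we prove Theorem 1.4. Fix $P,W,U,k,r$ and the vertices $v,w$. Put
$$V=W\cap U,\qquad j_0=\max\{k,1\}.$$
Then $V$ has codimension at most $k$ in both $W$ and $U$.

### 4.1 A one parameter family

For $(z,\tau)\in V\times\mathbb R$, define
$$x(z,\tau)=v+z+\tau(w-v)\in x^0+W.$$
This map need not be injective.

Let $Z\subseteq[n]$ be a set of coordinates that are linearly independent as functionals on $V$, and let $I\subseteq[0,1]$ be a closed interval. If the polyhedron
$$R=\{(z,\tau):\ \tau\in I,\quad x(z,\tau)\ge0,\quad x_i(z,\tau)=0\text{ for }i\in Z\}$$
is nonempty, we call it a *piece* of *order* $j=\dim V_Z$. The set $Z$ is part of the data of a piece. Every piece is pointed, because $\tau$ is bounded and $x(z,\tau)\ge 0$.

By independence, the equations indexed by $Z$ can be solved for every $\tau$. Their solutions have the form $z=z_0(\tau)+y$, with $z_0$ affine and $y\in V_Z$. In these coordinates,
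$$x_i=y_i+\beta_i(\tau)$$
for affine functions $\beta_i$. We say that $R$ has *size at most $s$* if
$$R=\{(y,\tau)\in V_Z\times I':\ y_i+\beta_i(\tau)\ge0\text{ for all }i\in J\}\tag{4.1}$$
for some closed interval $I'\subseteq[0,1]$ and some $J\subseteq[n]$ with $|J|\le s$.

Two points $p,p'\in R$ are *linked* if $x(p)$ and $x(p')$ lie in a common face of $P$ of dimension at most $2k+1$. Let $\lambda(R)$ be the least number such that any two vertices of $R$ are joined by a sequence of at most $\lambda(R)$ links between points of $R$.

**Lemma 4.1.** *A piece $R$ of order at most $j_0$ satisfies $\lambda(R)\le1$.*

*Proof.* The image of $R$ lies in the face $\{x\in P:x_i=0\text{ for }i\in Z\}$. By Lemma 2.3(2), this face has dimension at most
$$\dim W_Z\le\dim V_Z+k\le2k+1.$$
∎

### 4.2 Reducing the size

**Lemma 4.2.** *Let $R$ be a piece of order $j>j_0$ and size at most $s$, where $s\ge1$. There are at most $\lceil s/(4rj)\rceil$ pieces $R_a$, each of order $j$ and size at most $8rj$, such that*
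$$\lambda(R)\le\sum_a\lambda(R_a).$$

*Proof.* Take a description (4.1). If $y_i$ vanishes identically on $V_Z$, its inequality only restricts $\tau$, so we absorb it into $I'$.

Group the remaining inequalities by positive proportionality of the functionals $y_i$. By Lemma 2.3(3), the number of classes is at most
$$2r(j+k)\le K:=4rj.$$

After positive rescaling, the inequalities in one class together say
$$\ell(y)+\min_i\widetilde\beta_i(\tau)\ge0,$$
where $\ell$ is linear and the $\widetilde\beta_i$ are affine. A minimum of $q$ affine functions has at most $q-1$ breakpoints.

List in increasing order all breakpoints in the interior of $I'$, once for each class in which they occur. The list has at most $s-1$ entries. Cut $I'$ at the entries in positions $K,2K,\dots$. This gives at most $\lceil s/K\rceil$ closed intervals $I_a$, each with fewer than $K$ list entries in its interior.

Put $R_a=R\cap\{\tau\in I_a\}$, omitting empty sets. On $I_a$, a class with $q'$ interior breakpoints can be described by $q'+1$ of its inequalities. Hence $R_a$ has size at most $2K=8rj$.

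Now let $p,p'$ be vertices of $R$. Each is a vertex of every $R_a$ containing it. For every cut value $\tau_0$ between $\tau(p)$ and $\tau(p')$, the slice $R\cap\{\tau=\tau_0\}$ is nonempty by convexity. It is a face of both neighboring pieces, so any vertex of the slice is a vertex of both. Passing through one such vertex at each cut joins $p$ to $p'$, using each $R_a$ at most once. ∎

### 4.3 Reducing the order

The next two lemmas adapt Kalai's argument [12] to pieces.

**Lemma 4.3.** *Let $\rho,j\ge1$ be integers. Consider a family of $j$-element subsets of a set of size at most $\rho j$. If any two members meet in fewer than $j/(2\rho)$ elements, then the family has fewer than $2\rho$ members.*

*Proof.* Otherwise, $2\rho$ members would have a union of size at least
$$2\rho j-\binom{2\rho}{2}\frac{j}{2\rho}=\rho j+\frac j2>\rho j.$$
∎

**Lemma 4.4.** *Let $R$ be a piece of order $j\ge2$ and size at most $8rj$, and put $t=\lceil j/(16r)\rceil$. Any two vertices of $R$ are joined by a sequence of vertices with fewer than $32r$ steps, in which consecutive vertices lie in a common face of $R$ that is a piece of order $j-t$ and size at most $8rj$.*

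*Proof.* Fix a description (4.1) with $|J|\le8rj$. Define a graph $H$ on the vertices of $R$. Two vertices are adjacent in $H$ if some $t$ inequalities indexed by $J$ are tight at both, and their functionals $y_i$ are linearly independent on $V_Z$.

We first show that $H$ is connected. Along an edge of $R$, the tight inequalities, including any tight bounds on $\tau$, have rank $j$ in the $(j+1)$-dimensional space $V_Z\times\mathbb R$. Restricting their linear parts to $V_Z$ lowers the rank by at most one and sends the bounds on $\tau$ to zero. The functionals $y_i$ of the tight inequalities therefore have rank at least $j-1\ge t$. So $H$ contains the graph of $R$.

A vertex $p$ of $R$ is also a vertex of its slice $R\cap\{\tau=\tau(p)\}$. We can therefore choose a set $B(p)\subseteq J$ of $j$ inequalities that are tight at $p$ and have independent functionals on $V_Z$. If distinct vertices $p,p'$ are nonadjacent in $H$, then
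$$|B(p)\cap B(p')|\le t-1<\frac j{16r}.$$

Take a shortest path $p_0,\dots,p_q$ in $H$ between the two given vertices. The vertices $p_0,p_2,p_4,\dots$ are pairwise nonadjacent. Lemma 4.3 with $\rho=8r$ gives $\lfloor q/2\rfloor+1<16r$, and hence $q<32r$.

For each step, add to $Z$ the $t$ coordinates that witness adjacency. The enlarged set is still independent on $V$. It defines a face of $R$ containing both ends of the step. This face is a piece of order $j-t$, and it is described by the same list $J$. ∎

### 4.4 Proof of Theorem 1.4

We claim that every piece $R$ of order $j\ge1$ and size at most $8rj$ satisfies
$$\lambda(R)\le j^\gamma.\tag{4.2}$$
We argue by induction on $j$. For $j\le j_0$, this is Lemma 4.1.

Let $j>j_0$, and put $j'=j-\lceil j/(16r)\rceil$. Since $j\ge2$,
$$j/2\le j'\le j\,e^{-1/(16r)}.$$
Lemma 4.4 joins any two vertices of $R$ through fewer than $32r$ pieces $R'$ of order $j'$ and size at most $8rj\le16rj'$.

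If $j'\le j_0$, then $\lambda(R')\le1$. Otherwise, Lemma 4.2 splits $R'$ into at most four pieces to which the induction hypothesis applies. In either case, $\lambda(R')\le4(j')^\gamma$. Therefore
$$\lambda(R)\le128r\,(j')^\gamma\le128r\,e^{-\gamma/(16r)}j^\gamma=j^\gamma,$$
which proves (4.2).

Now let $R$ be the piece with $Z=\emptyset$ and $I=[0,1]$. It has order $\dim V\le n$ and size at most $n$. If its order is at most $j_0$, apply Lemma 4.1. Otherwise, apply Lemma 4.2 and (4.2). In both cases,
$$\lambda(R)\le n^{\gamma+1}.$$

The slices of $R$ at $\tau=0$ and $\tau=1$ are faces of $R$. They are identified with $P\cap(v+V)$ and $P\cap(w+V)$, of which $v$ and $w$ are vertices. So $(0,0)$ and $(0,1)$ are vertices of $R$, with images $v$ and $w$. A sequence of links between them gives the required faces $G_1,\dots,G_s$.

Finally, each $G_i\cap G_{i+1}$ is a nonempty face of $P$ and contains a vertex. Join successive such vertices within the faces $G_i$. Each $G_i$ has dimension at most $2k+1$ and at most $n$ facets. By Theorem 2.1, the diameter of $P$ is at most
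$$n^{\gamma+1}\min\{4^kn,\ n^{\log_2(2k+1)+2}\}.\tag{4.3}$$
∎

## 5 Proof of Theorem 1.1

Put $W=\ker A$ and $U=\ker F$. Lemma 2.3 gives $\operatorname{dist}(W,U)\le k$, and Lemma 1.3 shows that $U$ has column density at most $3$.

Append coordinates for the finite upper bounds, as in Section 2. Theorem 1.4 now applies with $r=3$ and at most $2n$ coordinates. Here $\gamma=48\ln384<286$, so both bounds follow from (4.3). ∎

## 6 Applications of the diameter bound

### Excluding a line and a clique

*Proof of Corollary 1.5.* Let $W$ and $U$ be the row spaces of $A$ and $A'$. They are at distance at most $k$ by Lemma 2.3. Since $A$ has rank $d$, the map $y\mapsto b-A^{\mathsf T}y$ identifies the polyhedron with $(b+W)\cap\mathbb R^n_{\ge0}$.

For $Z\subseteq[n]$, the coordinate functionals on $U_Z$ are the columns of $A'$ taken modulo the span of the columns in $Z$. They represent the contraction of the matroid by $Z$, which has rank $\dim U_Z$.

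By Theorem 2.2, the column density of $U$ is bounded in terms of $l$ and $t$. Apply Theorem 1.4. ∎

### Block structured programs

*Proof of Corollary 1.6.* The kernel of a block with at most $r$ columns has column density at most $r$. The same holds for the other blocks by Lemma 1.3.

Dimensions and numbers of proportionality classes both add under direct sums. So the kernel of the block diagonal matrix has column density at most $r$. Apply Lemma 2.3 and Theorem 1.4. ∎

### Monotone paths

With side constraints alone, no cuts in $\tau$ are needed, and Kalai's monotone argument applies with a larger base case.

*Proof of Theorem 1.7.* Append coordinates for the upper bounds. Subtract from $c$ a sufficiently small generic positive vector. The new objective is bounded above and takes distinct values on the vertices, and it refines their order under the original objective. It suffices to find an increasing path for the new objective.

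The space $W=\ker A$ has codimension at most $k$ in a space of column density at most $3$. A face $G$ of dimension $j$ has direction space $W_Z$, where $Z$ is the set of coordinates vanishing on $G$. Each class of positively proportional functionals defines at most one facet of $G$. By Lemma 2.3(3), $G$ has at most $6(j+k)$ facets.

Put $j_0=\max\{k,1\}$ and $\eta=24\ln48<93$. We show by induction on $j\ge1$ that, in any face $G$ of dimension $j$, every vertex reaches the optimum of $G$ by an increasing path of length at most $33^{j_0}j^\eta$.

If $j\le j_0$, then $G$ has at most
$$\binom{12j_0}{j_0}\le(12e)^{j_0}\le33^{j_0}$$
vertices, so any maximal increasing path will do.

Let $j>j_0$. Then $G$ has at most $12j$ facets. Put $t=\lceil j/24\rceil$, and let $p_0$ be the starting vertex. As long as $p_i$ is not optimal in $G$, let $p_{i+1}$ be the best vertex that lies with $p_i$ in a face of $G$ of dimension at most $j-t$.

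Since $j-t\ge1$ and $p_i$ has a better neighbor, $p_{i+1}$ is better than $p_i$. It is also the optimum of their common face. By induction, it is reached from $p_i$ in at most $33^{j_0}(j-t)^\eta$ steps.

For each $p_i$, choose $j$ facets of $G$ through it with independent normals. If $h\ge i+2$, then $p_h$ is better than $p_{i+1}$. The sets chosen for $p_i$ and $p_h$ therefore share at most $t-1<j/24$ facets.

Lemma 4.3 with $\rho=12$, applied to $p_0,p_2,p_4,\dots$, shows that there are fewer than $48$ stages. The total length is at most
$$48\cdot33^{j_0}(j-t)^\eta\le48e^{-\eta/24}\,33^{j_0}j^\eta=33^{j_0}j^\eta.$$
Taking $G=P$, whose dimension is at most $n$, completes the proof. ∎
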